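\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\df}{\mathrm{d}}
\newcommand{\as}{\alpha_s}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\gz}{\tilde\gamma_\zeta}
\newcommand{\GammaC}{\Gamma_\mathrm{cusp}}
\newcommand{\ord}[1]{\mathcal{O}(#1)}
\renewcommand{\arraystretch}{1.2}

\title{\boldmath Extracting $\alpha_s$ from Drell-Yan at Small Transverse Momentum without Parton Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the dominant theory uncertainties in extracting $\as(m_Z)$ from the Drell-Yan transverse momentum ($q_T$) spectrum can be removed by comparing two collider energies. For each pair of LHC energies there is a pair of dilepton masses, one on each side of the $Z$ pole, with identical momentum fractions and identical quark flavor weights. For $13$ and $13.6\TeV$ these are $88.96$ and $93.06\GeV$. In the ratio of the Bessel-transformed spectra at these masses, the parton distributions, beam and soft functions, and intrinsic transverse momenta cancel at leading power to all orders in QCD. Only the Collins-Soper kernel remains. We construct two observables from this ratio and evaluate their uncertainties analytically, using theory nuisance parameters without profiling. The leading-power theory uncertainty on $\as(m_Z)$ is $0.27\times10^{-3}$ for the first and $0.11\times10^{-3}$ for the second, which needs no lattice input. The best forecast for a direct fit of the spectrum is $0.7\times10^{-3}$, which requires profiling and lattice input and omits the uncertainty of the parton distributions. The price is statistical: for ideal detectors we estimate an error of $0.9\times10^{-3}$ on the first observable with Run~2 and~3 luminosities.
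\end{abstract}

\section{Introduction}
\label{sec:intro}

The $q_T$ spectrum of the $Z$ boson is one of the few collider observables that could determine the strong coupling to better than one percent. ATLAS has reported $\as(m_Z)=0.1183(9)$ from its $8\TeV$ measurement~\cite{ATLASdata,ATLASas}. The difficulty is that several poorly known ingredients change the shape of the spectrum in nearly the same way as $\as$ does.

Cridge, Marinelli, and Tackmann~\cite{CMT} quantified this problem with theory nuisance parameters (TNPs)~\cite{TNP}, which represent the missing higher-order coefficients. Varying seven TNPs at N$^{3+1}$LL, they find a perturbative uncertainty of $1.75\times10^{-3}$, which falls to $0.45$--$0.50\times10^{-3}$ when the TNPs are profiled. Including nonperturbative effects gives ${}^{+0.69}_{-0.72}\times10^{-3}$, provided the Collins-Soper (CS) kernel is constrained by lattice QCD. Without that constraint their full fit is unstable. To our knowledge this is the best forecast with properly correlated theory uncertainties.

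That forecast leaves out the uncertainties from the parton distribution functions (PDFs), their evolution, the functional form of the beam functions, and the $x$ and flavor dependence of intrinsic transverse momentum. The PDF uncertainty alone is about $0.5\times10^{-3}$ in ref.~\cite{ATLASas}. Recent work has studied the interplay of the spectrum with PDF fits~\cite{CruzMartinez} and the use of lattice input~\cite{Assi}, and both continue to rely on these ingredients.

All the omitted effects just listed reside in the transverse-momentum-dependent (TMD) PDFs, and our aim is to cancel the TMD PDFs altogether. It is well known that changing the dilepton mass at fixed momentum fractions isolates the CS kernel~\cite{CS,CSS}. Collins and Rogers emphasized that the derivative of the kernel is a scheme-independent observable~\cite{CR}. The work closest to ours is by Bermudez Martinez and Vladimirov~\cite{BMV}, who proposed to extract the kernel from ratios of Bessel-transformed cross sections at different energies. They treated photon exchange at masses well below $m_Z$, where the flavor weights are constant, and suggested including the $Z$ through a modified perturbative prefactor.

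With $Z$ exchange the flavor weights depend on the mass, so in general no such prefactor exists and the TMD PDFs do not cancel. Our main observation is that they do cancel at one particular pair of masses around the pole. For the energies of Runs~2 and~3 this pair lies inside the $Z$ peak, where the rate is large enough to measure $\as$. The resulting uncertainties are collected in table~\ref{tab:summary}. All our numbers follow from the formulas given below. We have performed no fit or simulation, and we do not estimate experimental systematics.

The paper is organized as follows. In section~\ref{sec:cancel} we derive the cancellation and define the observables. Sections~\ref{sec:pert}, \ref{sec:nonp}, and~\ref{sec:stat} treat the perturbative, nonperturbative, and statistical uncertainties. We conclude in section~\ref{sec:concl}. Appendix~\ref{app:sub} discusses subleading effects.

\section{Cancellation of Parton Distributions}
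\label{sec:cancel}

In this section we work at leading power, at lowest order in the electroweak couplings, and to all orders in QCD. The only input is TMD factorization.

\subsection{Factorized cross section}

Let $Q$ and $Y$ be the mass and rapidity of the lepton pair and $s$ the squared collider energy. We integrate over the lepton angles, as in ref.~\cite{ATLASdata}, and consider the Bessel-weighted~\cite{Boer} cross section
\begin{equation}
W(b,Q,Y;s)=\int\df q_T^2\,J_0(bq_T)\,\frac{\df\sigma}{\df\ln Q^2\,\df Y\,\df q_T^2}\,.
\end{equation}
For $bQ\gg1$, it is a flavor sum of hard functions times two TMD PDFs $\tilde f_q(x,b,\mu,\zeta)$, evaluated at $x_{a,b}=Qe^{\pm Y}/\sqrt s$ and $\zeta=Q^2$~\cite{CSS,Collins}. In the conventions of ref.~\cite{CMT},
\begin{equation}
\label{eq:CS}
\tilde f_q(x,b,\mu,Q^2)=\tilde f_q(x,b,\mu,Q_0^2)\,\Bigl(\frac{Q^2}{Q_0^2}\Bigr)^{\gz(b,\mu)/2}\,,
\qquad
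\frac{\df\gz}{\df\ln\mu^2}=-\GammaC\,.
\end{equation}
The CS kernel $\gz$ does not depend on $x$ or on the flavor $q$. This holds nonperturbatively~\cite{Collins} and in the presence of quark masses~\cite{Pietrulewicz}.

The five active quarks are massless in the hard function, which therefore distinguishes them only by their electroweak charges. There are thus just two hard coefficients, $h_u$ for $q=u,c$ and $h_d$ for $q=d,s,b$. Holding $\mu$ and $Q_0$ fixed, we obtain
\begin{align}
\label{eq:fact}
W&=\frac1s\Bigl(\frac{Q^2}{Q_0^2}\Bigr)^{\gz(b,\mu)}\bigl[h_u(Q)\,L_u(x_a,x_b,b)+h_d(Q)\,L_d(x_a,x_b,b)\bigr]\,,
\\
L_t&=\sum_{q\text{ of type }t}\bigl[\tilde f_q(x_a,b,\mu,Q_0^2)\,\tilde f_{\bar q}(x_b,b,\mu,Q_0^2)+(q\leftrightarrow\bar q)\bigr]\,.\nonumber
\end{align}
The luminosities $L_{u,d}$ contain the PDFs, their evolution, the beam and soft boundary conditions, the primary quark-mass effects, and the intrinsic transverse momentum. We will treat them as arbitrary functions.

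One energy is then not enough. Since $x_ax_bs=Q^2$, eq.~\eqref{eq:fact} at fixed $s$ is invariant under
\begin{equation}
\gz\to\gz+\delta(b)\,,\qquad \tilde f_q\to\tilde f_q\,(x\sqrt s/Q_0)^{-\delta(b)}
\end{equation}
for any function $\delta(b)$. Every extraction at a single energy must therefore use a prediction or model of the TMD PDFs.

\subsection{Matched masses}

Consider a second energy $s'=r^2s$ with $r>1$. The points $(Q,Y;s)$ and $(rQ,Y;s')$ have the same $x_{a,b}$, and hence the same $L_{u,d}$. Define $\rho(Q)=h_u(Q)/h_d(Q)$. If $\rho(rQ)\neq\rho(Q)$, the two cross sections can be solved for $L_u$ and $L_d$ whatever the value of $\gz$, so they obey no identity. Suppose instead that $Q=Q_*$ satisfies
\begin{equation}
\label{eq:match}
\rho(rQ_*)=\rho(Q_*)\,.
\end{equation}
Both cross sections are then proportional to $\rho L_u+L_d$, and eq.~\eqref{eq:fact} gives
\begin{equation}
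\label{eq:ratio}
\boxed{\;\frac{W(b,rQ_*,Y;s')}{W(b,Q_*,Y;s)}=\frac{h_d(rQ_*)}{r^2\,h_d(Q_*)}\;e^{\Delta\,\gz(b,\mu)}\,,\qquad\Delta=\ln r^2\,.\;}
\end{equation}
The prefactor does not depend on $b$. We call $Q_*$ and $rQ_*$ the matched masses.

It remains to show that eq.~\eqref{eq:match} has a solution. At Born level, up to a common factor,
\begin{equation}
h_q\propto e_q^2-2e_qv_qv_\ell\,\mathrm{Re}\chi+(v_q^2+\tfrac14)(v_\ell^2+\tfrac14)|\chi|^2\,,
\qquad \chi=\frac{k}{y+\mathrm{i}g}\,,
\end{equation}
where $y=1-m_Z^2/Q^2$, $g=\Gamma_Z/m_Z$, $k=1/(4s_w^2c_w^2)$, and $v_f=T_{3f}-2e_fs_w^2$. Multiplying by $y^2+g^2$ turns this into a quadratic polynomial, so
\begin{equation}
\rho=4\,\frac{y^2+2c_uy+d_u}{y^2+2c_dy+d_d}\,,\qquad
c_q=-\frac{kv_\ell v_q}{e_q}\,,\qquad
d_q=g^2+\frac{k^2}{e_q^2}(v_q^2+\tfrac14)(v_\ell^2+\tfrac14)\,.
\end{equation}
We use $m_Z=91.1876\GeV$, $g=0.02736$, and $s_w^2=0.2315$, for which $c_u=0.01492$, $c_d=0.05392$, $d_u=0.32084$, and $d_d=1.65135$. Let $y'$ be the value of $y$ at $rQ$. Cross-multiplying eq.~\eqref{eq:match} and dividing by $y-y'$ leaves
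\begin{equation}
\label{eq:root}
2(c_d-c_u)\,yy'+(d_d-d_u)(y+y')+2(c_ud_d-c_dd_u)=0\,,
\end{equation}
or numerically $y+y'+0.05862\,yy'+0.01104=0$. The left-hand side is positive at $Q=m_Z$, where $y=0$ and $y'>0$. It is negative at $Q=m_Z/r$, where $y'=0$ and $y=1-r^2$, as long as $r>1.006$. Hence there is a root with $Q_*<m_Z<rQ_*$. Equation~\eqref{eq:root} is quadratic in $m_Z^2/Q^2$, so this root is simple. Table~\ref{tab:masses} lists its values.

\begin{table}[t]
\centering
\begin{tabular}{c|ccc}
\hline\hline
$\sqrt s,\ \sqrt{s'}$ [TeV] & $\Delta$ & $Q_*$ [GeV] & $rQ_*$ [GeV]\\\hline
$13,\ 13.6$ & 0.0902 & 88.96 & 93.06\\
$13.6,\ 14$ & 0.0580 & 89.65 & 92.28\\
$8,\ 13$ & 0.971 & 75.73 & 123.06\\
$8,\ 13.6$ & 1.061 & 74.86 & 127.26\\\hline\hline
\end{tabular}
\caption{Matched masses for pairs of LHC energies, neglecting singlet corrections.}
\label{tab:masses}
\end{table}

The nonsinglet QCD corrections multiply $h_u$ and $h_d$ by a common factor and leave $\rho$ unchanged. Singlet corrections begin at $\ord{\as^2}$. Because the root is simple, the implicit function theorem shows that it persists to all orders, with a calculable shift of $\ord{\as^2}$. This establishes eq.~\eqref{eq:ratio} to all orders.

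In the following we use $13$ and $13.6\TeV$, for which $\rho=0.781$ at both masses and
\begin{equation}
\label{eq:slope}
\frac{\df}{\df\ln Q^2}\ln\frac{\rho(rQ)}{\rho(Q)}\bigg|_{Q_*}=0.45\,.
\end{equation}

\subsection{Observables}

Let $R(b)$ denote the ratio in eq.~\eqref{eq:ratio}. For any weights with $\sum_jw_j=0$,
\begin{equation}
\label{eq:obs}
O\equiv\frac1\Delta\sum_jw_j\ln R(b_j)=\sum_jw_j\,\gz(b_j,\mu)\,.
\end{equation}
The hard function, the integrated luminosities of the two runs, and $\mu$ all drop out. We choose $b_j=b_0/\mu_j$, with $b_0=2e^{-\gamma_E}$ and $\mu_{1,2,3}=12,6,3\GeV$. These scales are a compromise between nonperturbative effects at large $b$ and power corrections at small $b$. Our two observables are
\begin{equation}
O_2:\ w=(1,-1,0)\,,\qquad\qquad O_3:\ w=(1,-\tfrac54,\tfrac14)\,.
\end{equation}
The weights of $O_3$ also satisfy $\sum_jw_jb_j^2=0$, which removes the leading nonperturbative term. Canceling a power correction by a weighted difference of scales is familiar from ref.~\cite{Hoang}.

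\subsection{Finite mass windows}
\label{sec:window}

A measurement must average over $Q$. Choose constants $\bar L_{u,d}$ that roughly approximate the two luminosities, and define
\begin{equation}
n(Q)=h_u\bar L_u+h_d\bar L_d\,,\qquad \varphi(Q)=\frac{h_u\bar L_u}{n}\,,\qquad
\delta L=\frac{L_u}{\bar L_u}-\frac{L_d}{\bar L_d}\,.
\end{equation}
The bracket in eq.~\eqref{eq:fact} then equals $n\,[L_d/\bar L_d+\varphi\,\delta L]$ for any choice of these constants. With $Q=Q_*e^{\xi/2}$ and a normalized window $\omega(\xi)$, we form
\begin{equation}
M(b)=s\int\df\xi\,\omega(\xi)\int\df Y\,\frac{W(b,Q,Y;s)}{n(Q)}\,.
\end{equation}
We define $M'(b)$ in the same way with $Q\to rQ$, $s\to s'$, and the same rapidity range. The factor $e^{\Delta\gz}$ does not depend on $\xi$, so eq.~\eqref{eq:fact} gives the exact relation
\begin{align}
\frac{M'(b)}{M(b)}&=e^{\Delta\gz(b,\mu)}\Bigl[1+\int\df\xi\,\omega(\xi)\,\delta\varphi(\xi)\,G(\xi,b)\Bigr]\,,
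\\
\delta\varphi&=\varphi(rQ)-\varphi(Q)\,,\qquad
G=\frac{1}{M(b)}\Bigl(\frac{Q^2}{Q_0^2}\Bigr)^{\gz}\int\df Y\,\delta L\,.\nonumber
\end{align}
The known function $\delta\varphi$ changes sign at $\xi=0$, so we can center the window such that $\int\df\xi\,\omega\,\delta\varphi=0$. We may then subtract $G(0,b)$ from $G(\xi,b)$ under the integral. Using $M'/M$ for $R$ in eq.~\eqref{eq:obs} therefore changes $O$, to first order in the remainder, by
\begin{equation}
\label{eq:windowbound}
|\delta O|\le\frac X\Delta\int\df\xi\,|\omega\,\xi\,\delta\varphi|\,,\qquad
X=\max_\xi\Bigl|\partial_\xi\sum_jw_jG(\xi,b_j)\Bigr|\,.
\end{equation}

Equation~\eqref{eq:slope} gives $\delta\varphi\simeq0.45\,\varphi(1-\varphi)\,\xi\simeq0.11\,\xi$. The window of section~\ref{sec:stat} has $\langle\xi^2\rangle=2.2\times10^{-3}$, so $|\delta O|\lesssim2.8\times10^{-3}X$. We expect $X$ to be small, since it is a difference between flavors, between values of $b$, and between values of $x$ at once. The remainder vanishes quadratically with the window size. If the window is chosen to satisfy $\int\df\xi\,\omega\,\delta\varphi\,\xi^m=0$ for all $m\le J$, it vanishes for any $G$ that is a polynomial of degree $J$ in $\xi$.

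\section{Perturbative Uncertainties}
\label{sec:pert}

In this section we evaluate eq.~\eqref{eq:obs} in massless perturbation theory with $n_f=5$. We write $a=\as/(4\pi)$ and $\beta(a)=\df a/\df\ln\mu^2=-\sum_n\beta_na^{n+2}$.

\subsection{Prediction and sensitivity}

With $\mu_b=b_0/b$, the solution of the second relation in eq.~\eqref{eq:CS} is
\begin{equation}
\gz(b,\mu)=-\int_{\mu_b^2}^{\mu^2}\df\ln\mu'^2\,\GammaC[a(\mu')]+\gamma[a(\mu_b)]\,,
\end{equation}
where $\GammaC=\sum_{n\ge0}\Gamma_na^{n+1}$ and $\gamma=\sum_{n\ge1}\gamma_na^{n+1}$. It follows that
\begin{equation}
\label{eq:A}
\gz(b_i,\mu)-\gz(b_j,\mu)=\int_{\mu_j^2}^{\mu_i^2}\df\ln\mu'^2\,A[a(\mu')]\,,\qquad
A=\GammaC+\beta\,\frac{\df\gamma}{\df a}\,.
\end{equation}
This is the $A$ function of refs.~\cite{CSS,CR}. Both $\GammaC$~\cite{cusp} and $\gamma$~\cite{LiZhu,DMV,MZZ} are known to four loops, and our $\gamma$ is half of $\gamma_r^q$ in eq.~(11) of ref.~\cite{DMV}. The coefficients are
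\begin{align}
\Gamma_{0,1,2,3}&=5.333,\ 36.84,\ 239.2,\ 141\,,\qquad
\gamma_{1,2,3}=42.58,\ 684.1,\ 6682\,,\nonumber\\
\beta_{0,1,2,3}&=7.667,\ 38.67,\ 180.9,\ 4826\,.
\end{align}
Together with the estimate $\Gamma_4=(6.6\pm5.3)\times10^4$~\cite{Herzog}, they give
\begin{equation}
A=5.333\,a+36.84\,a^2-413.7\,a^3-1.889\times10^4\,a^4-2.34\times10^5\,a^5+\dotsb\,.
\end{equation}
We take $\as(m_Z)=0.118$ and solve the running from $\beta_0\ln(\mu^2/m_Z^2)=F[a(\mu)]-F[a(m_Z)]$, with $F(a)=1/a+5.0435\ln a-1.840\,a+260\,a^2$. Writing $a_j=a(\mu_j)$, we find
\begin{equation}
a_{1,2,3}=0.013603,\ 0.016126,\ 0.019882\,,\qquad
A(a_{1,2,3})=0.07757,\ 0.09232,\ 0.11367\,.
\end{equation}
Integrating $A$ term by term yields
\begin{equation}
O_2=0.1094+0.0112-0.0019-0.0013-0.0002=0.1172\,,
\end{equation}
and in the same way $O_3=0.0817$.

Changing $\as(m_Z)$ amounts to a uniform shift of $\ln\mu^2$. The sensitivity is therefore
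\begin{equation}
\label{eq:S}
S\equiv\frac{\partial O}{\partial\as(m_Z)}=\frac{\sum_jw_jA(a_j)}{4\pi\beta[a(m_Z)]}\,,\qquad S_2=1.654\,,\qquad S_3=1.055\,,
\end{equation}
where $4\pi\beta[a(m_Z)]=-8.919\times10^{-3}$. Any shift $\delta O$ corresponds to a shift of size $|\delta O|/S$ in $\as(m_Z)$.

\subsection{Theory nuisance parameters}

By eq.~\eqref{eq:A}, the only perturbative series that enter are $\GammaC$, $\gamma$, and $\beta$. Five of the seven TNPs of ref.~\cite{CMT} thus have no effect. The same is true of the beam-function shapes and splitting functions that were not parameterized there.

Following refs.~\cite{TNP,CMT}, we write each unknown coefficient $\Gamma_n$ or $\gamma_n$ as $4^{n+1}C_FC_A^n\,\theta$ with $\theta=0\pm1$. In this normalization the known $\gamma_{1,2,3}$ have $\theta=0.67,\,0.89,\,0.73$, and the known $\Gamma_n$ have $0<\theta\le1$. A unit variation shifts the observables by
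\begin{align}
\gamma_n:&\quad\delta O=4^{n+1}C_FC_A^n\sum_jw_j\,a_j^{n+1}\,,\nonumber\\
\Gamma_n:&\quad\delta O=4^{n+1}C_FC_A^n\,\bigl(I_{n+1}^{12}-w_3\,I_{n+1}^{23}\bigr)\,,\qquad
I_m^{ij}=\int_{\mu_j^2}^{\mu_i^2}\df\ln\mu^2\,a^m(\mu)\,.
\end{align}
The integrals we need are $I_5^{12}=1.006\times10^{-9}$, $I_5^{23}=2.620\times10^{-9}$, $I_6^{12}=1.51\times10^{-11}$, and $I_6^{23}=4.77\times10^{-11}$. The results are given in table~\ref{tab:tnps}.

\begin{table}[t]
\centering
\begin{tabular}{c|cccc|cc}
\hline\hline
& $\gamma_3$ & $\Gamma_4$ & $\gamma_4$ & $\Gamma_5$ & N$^{3+1}$LL & N$^{4+1}$LL\\\hline
$O_2$ & 0.186 & 0.067 & 0.042 & 0.012 & 0.20 & 0.08\\
$O_3$ & 0.098 & 0.037 & 0.013 & 0.004 & 0.10 & 0.04\\\hline\hline
\end{tabular}
\caption{Impact of unit TNP variations on $\as(m_Z)$ in units of $10^{-3}$. The last two columns are the sums in quadrature over $\{\gamma_3,\Gamma_4\}$ and over $\{\Gamma_4,\gamma_4,\Gamma_5\}$.}
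\label{tab:tnps}
\end{table}

At N$^{3+1}$LL, the nominal order of ref.~\cite{CMT}, $\gamma_3$ and $\Gamma_4$ count as unknown. The uncertainties are then 9 and 17 times smaller than the unprofiled result of that reference, and less than half of the profiled one.

Since $\gamma_3$ is in fact known, we can go directly to N$^{4+1}$LL. We keep the full variation of $\Gamma_4$ there, which is twice the error of its estimate. The first unknown coefficient of the $\beta$ function is $\beta_5$. It shifts $\ln\mu^2$ by $\beta_5[a^4(\mu)-a^4(m_Z)]/(4\beta_0^2)$, and for $|\beta_5|\le(4C_A)^6$ it changes $\as(m_Z)$ by less than $0.01\times10^{-3}$.

Without profiling, the uncertainties scale linearly with the assumed range of $\theta$. Even a range four times larger gives only $0.32\times10^{-3}$ and $0.16\times10^{-3}$ at N$^{4+1}$LL.

\section{Nonperturbative Effects}
\label{sec:nonp}

The nonperturbative parameters of the TMD PDFs have canceled for any dependence on $x$ and flavor. For the CS kernel we use the same operator product expansion as ref.~\cite{CMT},
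\begin{equation}
\label{eq:ope}
2\gz^{\rm np}(b)=-\lambda_2b^2-\lambda_4b^4+\ord{b^6}\,.
\end{equation}
Inserting $b_j=2^{j-1}b_1$ with $b_1^2=8.757\times10^{-3}\GeV^{-2}$, we obtain
\begin{equation}
\delta O_2=\tfrac32\lambda_2b_1^2+\tfrac{15}2\lambda_4b_1^4\,,\qquad
\delta O_3=-\tfrac{45}2\lambda_4b_1^4\,.
\end{equation}

For $O_2$ we adopt the representative lattice constraints of ref.~\cite{CMT}. They are $\lambda_2=(0.0870\pm0.0332)\GeV^2$ and $\lambda_4=(0.0074\pm0.0066)\GeV^4$, with correlation $-0.9135$. They give $\delta O_2=\pm4.3\times10^{-4}$, or $\pm0.26\times10^{-3}$ on $\as(m_Z)$.

For $O_3$ no lattice input is needed. We take $\lambda_4=0\pm0.06\GeV^4$, which is the generic size $(0.5\GeV)^4$ and nine times the lattice error. This gives $\delta O_3=\pm1.0\times10^{-4}$, or $\pm0.10\times10^{-3}$ on $\as(m_Z)$. A $b^6$ term of generic size contributes less than $0.01\times10^{-3}$.

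Adding the N$^{4+1}$LL uncertainties in quadrature, the leading-power theory uncertainty on $\as(m_Z)$ is
\begin{equation}
\label{eq:total}
\Delta_{\rm pert\oplus nonp}=0.27\times10^{-3}\quad(O_2)\,,\qquad\qquad
\Delta_{\rm pert\oplus nonp}=0.11\times10^{-3}\quad(O_3)\,.
\end{equation}

These numbers share with ref.~\cite{CMT} the assumption that the leading term in eq.~\eqref{eq:ope} is a pure power, although some fits favor a logarithmic modification~\cite{ART}. If it scales as $b^2(b/b_1)^\delta$, then $O_3$ retains the fraction $1-5\cdot2^\delta+4\cdot4^\delta\simeq3\delta\ln2$ of its value at $b_1$. For $\lambda_2=0.087\GeV^2$ this shifts $\as(m_Z)$ by $0.75\,\delta\times10^{-3}$. Any known exponent $p$ is removed exactly by the weights $(1,-1-2^{-p},2^{-p})$.

\section{Statistical Uncertainties}
\label{sec:stat}

In this section we estimate the statistical error for Born-level leptons, ideal resolution, and no background. We neglect the loss of precision from correcting for the lepton acceptance. The estimate is therefore optimistic.

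Each of $M$ and $M'$ is a weighted sum over events. Let $\hat W(b)=\langle J_0(bq_T)\rangle$ be the transform of the normalized spectrum, whose small variation over the window we neglect. To linear order, an event contributes to $\sum_jw_j\ln M(b_j)$ in proportion to $\psi(q_T)=\sum_jw_jJ_0(b_jq_T)/\hat W(b_j)$, which has zero mean. The addition theorem for $J_0$ gives its variance,
\begin{equation}
v=\sum_{ij}w_iw_jV_{ij}\,,\qquad
V_{ij}=\int_0^\pi\frac{\df\phi}{\pi}\,\frac{\hat W\bigl(\sqrt{b_i^2+b_j^2-2b_ib_j\cos\phi}\,\bigr)}{\hat W(b_i)\,\hat W(b_j)}\,.
\end{equation}
For this estimate only, we model the spectrum by $\hat W=e^{-\kappa b}$ with $\kappa=7\GeV$. This corresponds to a peak at $q_T=4.9\GeV$ with $77\%$ of events below $30\GeV$, which resembles the LHC spectrum. Then
\begin{equation}
V=\begin{pmatrix}1.753&1.965&2.053\\1.965&3.656&4.685\\2.053&4.685&24.0\end{pmatrix},\qquad v_2=1.48\,,\qquad v_3=2.15\,.
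\end{equation}

Let the two runs have $N$ and $N'$ events. Their densities in $\xi$ are approximately Lorentzians of half-width $g$ centered at $\pm\Delta/2$. The variance of $\Delta\cdot O$ is thus $v/N_{\rm eff}$, with
\begin{equation}
\frac1{N_{\rm eff}}=\frac\pi g\int\df\xi\,\omega^2(\xi)\Bigl[\frac{(\xi-\Delta/2)^2+g^2}{N}+\frac{(\xi+\Delta/2)^2+g^2}{N'}\Bigr]\,.
\end{equation}
For a symmetric window the terms linear in $\xi$ drop out. By the Cauchy-Schwarz inequality, the best choice is $\omega\propto1/(\xi^2+\xi_0^2)$ with $\xi_0^2=g^2+\Delta^2/4$. We restrict it to $|\xi|<2\xi_0=0.106$, or about $\pm5\GeV$ around each matched mass. This gives
\begin{equation}
N_{\rm eff}=\frac{2g\arctan2}{\pi\xi_0}\,\frac{NN'}{N+N'}=0.365\,\frac{NN'}{N+N'}\,,\qquad
\Delta_{\rm stat}=\frac{\sqrt v}{S\,\Delta\sqrt{N_{\rm eff}}}\,.
\end{equation}

ATLAS selected 15 million lepton pairs in $20.2\,\mathrm{fb}^{-1}$ at $8\TeV$~\cite{ATLASas}. Allowing for the larger cross section, we assume $1.3\times10^6$ pairs per $\mathrm{fb}^{-1}$ and two experiments. We consider two cases:
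\begin{itemize}
\item Runs 2 and 3, with $140\,\mathrm{fb}^{-1}$ at $13\TeV$ and $300\,\mathrm{fb}^{-1}$ at $13.6\TeV$ per experiment. Here $N_{\rm eff}=9.1\times10^7$, and $\Delta_{\rm stat}=0.86\times10^{-3}$ for $O_2$ and $1.6\times10^{-3}$ for $O_3$.
\item A hypothetical HL-LHC program with $1500\,\mathrm{fb}^{-1}$ at each energy per experiment. Here $N_{\rm eff}=7.1\times10^8$, and $\Delta_{\rm stat}=0.31\times10^{-3}$ and $0.58\times10^{-3}$.
\end{itemize}

With present luminosities, the ratio alone is thus less precise than the direct fit of ref.~\cite{CMT}. However, the two use independent data. Take the $O_2$ result with weight $1/3$ and the direct fit with weight $2/3$. Whatever the correlation of their theory errors, the uncertainty of this average is at most
\begin{equation}
\sqrt{\bigl(\tfrac23\,0.72+\tfrac13\,0.27\bigr)^2+\bigl(\tfrac13\,0.86\bigr)^2}\times10^{-3}=0.64\times10^{-3}\,,
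\end{equation}
counting the same sources as ref.~\cite{CMT}. The difference of the two results also tests the PDFs and TMD model used in the direct fit.

The experimental demands are severe. A change of $10^{-3}$ in $\as(m_Z)$ changes the double ratio $R(b_1)/R(b_2)$ by only $1.5\times10^{-4}$. The relative momentum scale of the two runs, the ratio of their beam energies, and the mass migrations must be controlled accordingly. It helps that a Gaussian smearing of $\vec q_T$ multiplies $W$ by $e^{-\sigma^2b^2/2}$ and so cancels in $O_3$, even if $\sigma$ differs between the runs. The pairs with $8\TeV$ in table~\ref{tab:masses} have a signal about eleven times larger, but much lower rates.

\section{Conclusions}
\label{sec:concl}

\begin{table}[t]
\centering
\begin{tabular}{l|c|cc}
\hline\hline
& Direct fit~\cite{CMT} & $O_2$ & $O_3$\\\hline
Perturbative, N$^{3+1}$LL, unprofiled & 1.75 & 0.20 & 0.10\\
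Perturbative, N$^{3+1}$LL, profiled & 0.45--0.50 & -- & --\\
PDFs, DGLAP, beam-function shapes & omitted & cancel & cancel\\
Lattice input & needed & used & not needed\\\hline
Perturbative and nonperturbative, N$^{3+1}$LL & ${}^{+0.69}_{-0.72}$ & 0.33 & 0.14\\
Perturbative and nonperturbative, N$^{4+1}$LL & -- & 0.27 & 0.11\\\hline
Ideal statistical, Runs 2 and 3 & -- & 0.86 & 1.6\\
Ideal statistical, HL-LHC at two energies & -- & 0.31 & 0.58\\\hline\hline
\end{tabular}
\caption{Leading-power uncertainties on $\as(m_Z)$ in units of $10^{-3}$. The profiled results of ref.~\cite{CMT} include the experimental uncertainties of the $8\TeV$ data, whereas our statistical errors are listed separately.}
\label{tab:summary}
\end{table}

We have shown that $\as(m_Z)$ can be extracted from the small-$q_T$ spectrum on the $Z$ resonance without knowing the PDFs or TMD PDFs at leading power. At the matched masses, the ratio of spectra at two energies depends on $b$ only through the CS kernel, which is known to four loops. This removes five of the seven TNPs of the direct fit, together with the PDF and TMD uncertainties that its forecast leaves out.

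At equal perturbative order, table~\ref{tab:summary} shows a theory uncertainty 2 to 5 times smaller than the forecast of ref.~\cite{CMT}. Using the four-loop kernel, it is 2.6 to 6 times smaller. No profiling is involved, and the smaller value needs no lattice input.

Two limitations remain. First, the method trades theory uncertainty for statistics. It beats the total of ref.~\cite{CMT} on its own only with more luminosity at a second energy, and its feasibility requires a detector-level study. Second, as in ref.~\cite{CMT}, the quoted uncertainties exclude subleading effects. Appendix~\ref{app:sub} shows that these must be included in an analysis of data, and that they would probably dominate over eq.~\eqref{eq:total}. The most useful next steps are to evaluate the known higher-order nonsingular terms for $O_{2,3}$, and the three-loop quark-mass dependence of the kernel.

\appendix

\section{Subleading Effects}
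\label{app:sub}

\subsection{Nonsingular power corrections}

Terms suppressed by $1/(bQ)^2$ do not cancel in eq.~\eqref{eq:ratio}, and they reintroduce a dependence on PDFs. They can be subtracted using the fixed-order spectrum, which is known to $\ord{\as^3}$~\cite{NNLO}. Here we estimate their size at $\ord{\as}$, where they were first analyzed systematically in ref.~\cite{Ebert}.

Let $\epsilon=q_T/Q$, let $\eta$ be the rapidity of the emitted parton relative to $Y$, and define $e_\pm=\epsilon e^{\pm\eta}$ and $z_\pm=\sqrt{1+\epsilon^2}+e_\pm$. The incoming momentum fractions are $x_az_+$ and $x_bz_-$. For this estimate we take $xf(x)$ to be constant, with gluon-to-quark ratio $R_g$. Relative to the Born cross section $\sigma_0$, the tree-level matrix elements give
\begin{equation}
\frac1{\sigma_0}\frac{\df\sigma}{\df\epsilon^2}=\frac{\as}{2\pi}\int\frac{\df\eta}{z_+^2z_-^2}
\Bigl\{C_F\Bigl[\frac{1+z_+^2z_-^2}{z_+z_-\epsilon^2}-2\Bigr]+2T_FR_g\,\frac{z_+^2z_-^2+e_-^2z_+^2-2e_+z_-}{z_+^2z_-e_-}\Bigr\}\,.
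\end{equation}
Expanding the integrand in $e_\pm$, with $e_+e_-=\epsilon^2$, the $\eta$-independent terms multiply $\ln(1/\epsilon^2)$. They sum to
\begin{equation}
C_F\bigl(2/\epsilon^2+4+2\epsilon^2\bigr)-2T_FR_g\bigl(1+8\epsilon^2+11\epsilon^4\bigr)\,.
\end{equation}
The $1/\epsilon^2$ term is of leading power, and terms analytic in $\epsilon^2$ give no powers of $1/b$. For the others we use
\begin{equation}
\int\df\epsilon^2\,J_0(bQ\epsilon)\,\epsilon^{2n}\ln\frac1{\epsilon^2}=(-1)^n(n!)^2u^{n+1}\,,\qquad u=\frac4{b^2Q^2}\,.
\end{equation}
The correction to $\ln R/\Delta$ is the derivative with respect to $\ln Q^2$,
\begin{equation}
\delta\gz=-\frac{\as(\mu_b)}{2\pi}\Bigl[4C_F(u-u^2)-2T_FR_g\,(u-16u^2+132u^3)\Bigr]\,.
\end{equation}
For $R_g=8$ and $Q=91\GeV$, the $q\bar q$ and $qg$ channels contribute $-3.2\times10^{-3}$ and $+2.0\times10^{-3}$ to $\delta O_2/S_2$. For $O_3$ they contribute $-4.6\times10^{-3}$ and $+2.8\times10^{-3}$. These values are only indicative, since they depend on the PDF slopes. The sums are comparable to the bias of $1.7\times10^{-3}$ found in ref.~\cite{CMT}, but the individual channels are larger.

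\subsection{Finite quark masses}

Secondary mass effects enter the CS kernel at two loops~\cite{Pietrulewicz}. The one-loop kernel for a gluon of mass $M$ has the $b$ dependence $8C_Fa\,K_0(Mb)$. Integrating this against the vacuum polarization of a quark of mass $m$ gives $\tfrac{32}3C_FT_Fa^2\,C(mb)$, where
\begin{equation}
C(x)=\int_0^1\frac{\df t}{t}\Bigl(1+\frac t2\Bigr)\sqrt{1-t}\;K_0\Bigl(\frac{2x}{\sqrt t}\Bigr)
=\int\frac{\df z}{2\pi\mathrm{i}}\,\frac{3\,\Gamma(z)^2\,\Gamma(z+2)^2}{z\,\Gamma(2z+4)}\Bigl(\frac x2\Bigr)^{-2z}\,.
\end{equation}
The contour runs to the right of $z=0$, and the pole there reproduces the massless $b$ dependence. With $\ell=\ln(m^2/\mu_b^2)$, the remaining poles give the mass correction
\begin{equation}
\delta C=\frac{3x^2}4(\ell-1)-\frac{3x^4}{64}\Bigl[\frac{(\ell-7/2)^2}2+\frac{11}8\Bigr]-\frac{x^6}{576}\Bigl[\frac{(\ell-3)^2}2-\frac1{12}\Bigr]+\dotsb\,.
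\end{equation}
Summing over $m_b=4.18\GeV$ and $m_c=1.27\GeV$, we find $\delta C=-0.434,\,-1.152,\,-2.71$ at $b_{1,2,3}$. With $a=a_2$, the corresponding shifts of $\as(m_Z)$ are $0.8\times10^{-3}$ for $O_2$ and $0.6\times10^{-3}$ for $O_3$. The bias in the direct fit is $1.32\times10^{-3}$~\cite{CMT}.

\subsection{QED corrections and overall size}

Photon radiation from the incoming quarks adds $e_q^2\alpha/\pi$ to $A$. For a flavor average $\langle e_q^2\rangle\simeq0.26$, this is a calculable shift of $0.5$--$0.6\times10^{-3}$ in $\as(m_Z)$. An error of $0.01$ in the up-type fraction changes it by less than $0.01\times10^{-3}$. Electroweak corrections to $h_{u,d}$ must also be included when locating $Q_*$.

As an illustration, suppose that each nonsingular channel is known to $5\%$, the mass correction to $30\%$, and that $X=0.03$ in eq.~\eqref{eq:windowbound}. These allowances are assumptions and are not derived here. Added in quadrature to eq.~\eqref{eq:total}, they give $0.41\times10^{-3}$ for $O_2$ and $0.35\times10^{-3}$ for $O_3$. Both remain below the forecast for the direct fit, which includes no such allowances.

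\end{document}
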